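\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\epsilon}
\newcommand\on{\operatorname}
\newcommand\im{\on{im}}
\newcommand\reg{{\on{reg}}}
\newcommand\dbar{\overline\partial}
\newcommand\ul{\underline}

\begin{document}

\title{Quilted Floer trajectories and typical seam points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
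We give a short proof of the theorem of Wehrheim and Woodward that quilted Floer
trajectories, including those with some constant components, are regular for generic
split Hamiltonians and split almost complex structures. Sard's theorem in finite
dimensions provides Hamiltonians for which the universal linearized operator is onto at
every trajectory. Thus no trajectories have to be excluded and no correspondences have to
be composed. These Hamiltonians form a comeagre set. We show by example that there is in
general no dense open set of Hamiltonians for which the theorem holds, which corrects the
original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ul L=(L_{j(j+1)})_{j=0,\ldots,r}$ be a cyclic generalized Lagrangian correspondence.
Thus $(M_j,\omega_j)$ are symplectic manifolds indexed by $j$ modulo $r+1$, and each
$L_{j(j+1)}\subset M_j^-\times M_{j+1}$ is a compact Lagrangian submanifold. Fix widths
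$\delta_j>0$. The differential of the quilted Floer complex \cite{quiltfloer} counts tuples
of strips $u_j:\R\times[0,\delta_j]\to M_j$ that are joined along seams by the
correspondences. It depends on split perturbation data $\ul H=(H_j)$ and $\ul J=(J_j)$ in
$$
\cH_t=\bigoplus_{j=0}^r\cC^\infty([0,\delta_j]\times M_j,\R),\qquad
\cJ_t=\prod_{j=0}^r\cC^\infty\bigl([0,\delta_j],\cJ(M_j,\omega_j)\bigr),
$$
where $\cJ(M_j,\omega_j)$ is the space of compatible almost complex structures. Both spaces
carry the topology of $\cC^\infty$-convergence on compact sets. A subset is
\emph{comeagre} if it contains a countable intersection of dense open sets.

A variation of $J_j$ has no effect on a strip $u_j$ that is independent of $s\in\R$. So the
usual transversality argument breaks down when only some of the strips are constant. This
difficulty was noticed by Lipyanskiy, and Wehrheim and Woodward resolved it in \cite{WW}.

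\subsection*{Results}

Theorem~\ref{main} below is a new proof of the main result \cite[Theorem 3.2]{WW}: for every
$\ul L$, all widths, and every $\ul H$ in a generic set $\cH_\reg(\ul L)$, a comeagre set of
$\ul J\in\cJ_t$ makes all quilted Floer trajectories of all indices regular. We use no
result of \cite{WW}.

Our set $\cH_\reg(\ul L)$ is defined by a different condition from the one in \cite{WW},
and we do not claim that either set contains the other. Ours is comeagre by
Theorem~\ref{H generic}, whereas the set in \cite{WW} is asserted to be dense and open.
\emph{That assertion is false in general, and no other choice of the set can repair it.}
Theorem~\ref{example} exhibits a correspondence for which the conclusion fails on a dense
subset of an open set of Hamiltonians. So the theorem has to be read with ``comeagre'' in
place of ``dense open'', and in this form we prove it in full generality. The proof
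occupies Sections~\ref{Ham} and~\ref{Floer} and is independent of the example.

\subsection*{Idea of Proof}

Let $\ul\eta$ be in the cokernel of the universal linearized operator at a trajectory
$\ul u$ with limit $\ul x^+$. As usual, $\ul\eta$ vanishes on the nonconstant strips. On the
constant strips it solves the same equation as a cokernel element at the constant
trajectory $\ul x^+$, where the cokernel is zero. Only the seam conditions might differ.

Suppose that $u_j$ is nonconstant and $u_{j+1}$ is constant, and let
$\pi:L_{j(j+1)}\to M_{j+1}$ be the projection. The seam traces a path $z(s)$ in a single
fiber of $\pi$, and this path converges to a point $z^+$ given by $\ul x^+$. The seam
condition says that $\eta_{j+1}(s,0)$ is $\omega_{j+1}$-orthogonal to $\im d\pi(z(s))$.
Now for any smooth map $\pi$, Sard's theorem implies that almost every point $z$ is
\emph{typical}, in the sense that
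$$
\im d\pi(z)\subset\im d\pi(z')\qquad\text{for all $z'$ in the fiber through $z$.}
$$
A generic Hamiltonian makes $z^+$ typical. Then $\ul\eta$ also satisfies the seam conditions
of $\ul x^+$, and so it vanishes.

\subsection*{Alternative approaches}

The description of the cokernel and the use of an invertible $s$-independent operator on
the constant strips come from \cite{WW}. It is observed there that they suffice for
quasisplit correspondences. For general correspondences, \cite{WW} composes the Lagrangians
locally across the constant strips, describes the locus where their tangent spaces split,
and excludes two classes of trajectories by further universal moduli spaces. The inclusion
above replaces all of this. That route also yields immersed geometric compositions and a
splitting of the linearized seam conditions \cite[Corollary 2.4, Remark 3.3]{WW}, which we
neither need nor reprove. One can also avoid the problem by allowing nonsplit
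perturbations, as in \cite{Perutz,LL}.

Of our tools, Lemma~\ref{sard} is a standard form of the Sard--Smale theorem \cite{Smale},
compare \cite[Chapter 5]{Henry}. Lemma~\ref{typical} is an elementary smooth analogue of
generic smoothness in algebraic geometry and may well be folklore. Nonconstant strips are
treated as in Floer, Hofer and Salamon \cite{FHS}.

\section{Hamiltonian perturbations and typical points}\label{Ham}

We first record the parametric transversality theorem in a form that applies directly to
smooth perturbations. Let $\cP$ be a separable Fr\'echet space and $\cE\to\cB$ a Banach
bundle over a second countable Banach manifold. A \emph{smooth family} of sections is a
continuous map $(\lambda,u)\mapsto\sigma_\lambda(u)\in\cE_u$ on an open subset of
$\cP\times\cB$ with the following property. It is smooth when $\lambda$ is confined to a
finite dimensional affine subspace, and its derivatives in $u$ and in each fixed direction
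of $\cP$ are continuous in $(\lambda,u)$.

\begin{lemma}\label{sard}
Suppose that at every zero $(\lambda,u)$ of a smooth family the linearization
$D_u\sigma_\lambda$ is Fredholm, and that its image and the derivatives of $\sigma$ in the
directions of $\cP$ together span $\cE_u$. Then $\sigma_\lambda$ is transverse to the zero
section for a comeagre set of $\lambda$.
\end{lemma}

\begin{proof}
Fix a zero. In a chart around it write $u=(k,w)$, with $k$ in the kernel of the
linearization and $w$ in a closed complement. Choose a finite dimensional $V\subset\cP$ that
maps isomorphically to the cokernel, and write $\lambda=(\mu,v)\in\cP'\oplus V$. The
derivative of $\sigma$ in $(v,w)$ is invertible. By the implicit function theorem with
continuous parameter $\mu$, the nearby zeros form a graph $v=f(\mu,k)$, $w=g(\mu,k)$. Here
$f$ is smooth in $k$, both $f$ and $\partial_kf$ are continuous, and $D_u\sigma_\lambda$ is
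onto exactly when $\partial_kf$ is.

Let $\mu$ range over a small closed neighbourhood and $k$ over a small compact ball. The
parameters $(\mu,f(\mu,k))$ with $\partial_kf(\mu,k)$ not onto form a closed set, since the
ball is compact. By Sard's theorem this set meets each slice $\{\mu\}\times V$ in a null
set, so it is nowhere dense. Countably many such neighbourhoods cover the zero set.
\end{proof}

The argument is local, so it applies equally to transversality of a family of maps to a
submanifold.

\begin{definition}
A point $z\in L$ is \emph{typical} for a smooth map $\pi:L\to M$ if
$\im d\pi(z)\subset\im d\pi(z')$ for all $z'\in L$ with $\pi(z')=\pi(z)$. A point of a
Lagrangian correspondence $L\subset M^-\times M'$ is \emph{typical} if it is typical for
both projections $L\to M$ and $L\to M'$.
\end{definition}

\begin{lemma}\label{typical}
For every smooth map $\pi:L\to M$ there are finitely many smooth maps
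$g_\alpha:N_\alpha\to L$ whose common regular values are typical for $\pi$.
\end{lemma}

\begin{proof}
Embed $M$ in $\R^m$. For $\alpha\subset\{1,\ldots,m\}$ let $\pi_\alpha:L\to\R^\alpha$
consist of the corresponding components of $\pi$. Let $N_\alpha\subset L\times L$ be the
submanifold of points at which the map $(z,z')\mapsto\pi_\alpha(z)-\pi_\alpha(z')$ vanishes
and is a submersion. Put $g_\alpha(z,z')=z$.

Let $z$ be a regular value of all $g_\alpha$, and let $\pi(z')=\pi(z)$. Choose $\alpha$ so
that the coordinate projection maps $\im d\pi(z)+\im d\pi(z')$ isomorphically onto
$\R^\alpha$. Surjectivity of this projection gives $(z,z')\in N_\alpha$, and injectivity
gives
$$
T_{(z,z')}N_\alpha=\{(v,v')\mid d\pi(z)v=d\pi(z')v'\}.
$$
Since $dg_\alpha$ is onto, every $v\in T_zL$ occurs in such a pair.
\end{proof}

The set $\cI(\ul L,\ul H)$ of generators consists of the tuples $\ul x$ of Hamiltonian
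chords $x_j:[0,\delta_j]\to M_j$ of $H_j$ whose \emph{seam points}
$(x_j(\delta_j),x_{j+1}(0))$ lie in $L_{j(j+1)}$. Let $\phi_j$ be the time $\delta_j$ flow of
$H_j$, and put $X=\prod_jL_{j(j+1)}$. On the open set where the flows exist, define
$$
\Phi_{\ul H}:X\to\prod_j(M_j\times M_j),\qquad
(m_j',m_{j+1})_j\mapsto(\phi_j(m_j),m_j')_j .
$$
The seam points identify $\cI(\ul L,\ul H)$ with $\Phi_{\ul H}^{-1}(\Delta)$, where $\Delta$
is the product of the diagonals. Note that $\dim X=\on{codim}\Delta$. A generator is
\emph{nondegenerate} if $\Phi_{\ul H}$ is transverse to $\Delta$ there.

\begin{definition}
Let $\cH_\reg(\ul L)\subset\cH_t$ be the set of $\ul H$ for which every generator is
nondegenerate and has only typical seam points.
\end{definition}

\begin{theorem}\label{H generic}
The set $\cH_\reg(\ul L)$ is comeagre in $\cH_t$.
\end{theorem}

\begin{proof}
A variation of $H_j$ can move $\phi_j(m_j)$ in any direction, because the Hamiltonian vector
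field of the variation can be prescribed freely along a chord. So by Lemma~\ref{sard}, for
any smooth map $g:N\to X$ the composition $\Phi_{\ul H}\circ g$ is transverse to $\Delta$
for a comeagre set of $\ul H$. For such $\ul H$, suppose that $g(n)$ is a generator. Then
the composition
$$
T_nN\longrightarrow T_{g(n)}X\longrightarrow(\text{normal space of }\Delta)
$$
is onto. The last two spaces have the same dimension, so both arrows are onto. Hence every
generator in the image of $g$ is nondegenerate and is a regular value of $g$.

Apply this to $g=\on{id}_X$ and to the finitely many maps $g_\alpha\times\on{id}$. Here
$g_\alpha$ is given by Lemma~\ref{typical} for either projection of any one factor
$L_{j(j+1)}$, and $\on{id}$ is the identity on the other factors.
\end{proof}

\section{Transversality for quilted Floer trajectories}\label{Floer}

Let $\ul x^\pm\in\cI(\ul L,\ul H)$ be nondegenerate. A quilted Floer trajectory from
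$\ul x^-$ to $\ul x^+$ is a tuple $\ul u$ of maps $u_j:\R\times[0,\delta_j]\to M_j$ with
\begin{gather*}
\partial_su_j+J_j\bigl(\partial_tu_j-X_{H_j}(u_j)\bigr)=0,\qquad
\lim_{s\to\pm\infty}u_j(s,\cdot)=x_j^\pm,\\
z_j(s):=(u_j(s,\delta_j),u_{j+1}(s,0))\in L_{j(j+1)} .
\end{gather*}
We call $u_j$ \emph{constant} if $\partial_su_j\equiv0$. In that case $u_j(s,t)=x_j^+(t)$.

Fix $p>2$. The trajectories are the zeros of the Cauchy--Riemann section
$\dbar_{\ul J}:\cB\to\cE$. Here $\cB$ consists of the tuples that satisfy the seam
conditions and are of class $W^{1,p}$ relative to the limits, and
$\cE_{\ul u}=\bigoplus_jL^p(u_j^*TM_j)$. We write $D_{\ul u}$ for the linearization at a
zero. We identify $\cE_{\ul u}^*$ with $\bigoplus_jL^{p'}(u_j^*TM_j)$, where $1/p+1/p'=1$,
by the metrics $\omega_j(\cdot,J_j\cdot)$.

We use four standard facts. None of them involves a genericity assumption beyond
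nondegeneracy.

\begin{enumerate}
\item[(F1)] Trajectories are smooth and converge exponentially with all derivatives, and
$D_{\ul u}$ is Fredholm \cite[Section 5.2]{quiltfloer}.

\item[(F2)] At the constant trajectory given by a nondegenerate generator $\ul x$, the
operator $D_{\ul x}$ is an isomorphism. It has the form $\partial_s+A$ with $A$
self-adjoint, invertible and independent of $s$; see \cite[Chapter 3]{Donaldson}.

\item[(F3)] An element $\ul\eta\in\cE_{\ul u}^*$ annihilates $\im D_{\ul u}$ if and only if
it is smooth up to the boundary, solves the formal adjoint equation on each strip, and
satisfies
\begin{equation}\label{seam}
(\eta_j(s,\delta_j),\eta_{j+1}(s,0))\in T_{z_j(s)}L_{j(j+1)}\qquad\text{for all }j,s.
\end{equation}
This is elliptic regularity \cite[Appendices B, C]{MS}, applied after folding along a
seam, together with integration by parts. The boundary term at the $j$-th seam is the form
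$(-\omega_j)\oplus\omega_{j+1}$, for which $TL_{j(j+1)}$ is its own orthogonal complement.

\item[(F4)] If $u_j$ is nonconstant, then a dense set of $(s,t)\in\R\times(0,\delta_j)$
satisfies
$$
\partial_su_j(s,t)\neq0,\qquad u_j(s,t)\neq x_j^\pm(t),\qquad
u_j(s,t)\neq u_j(s',t)\ \text{ for all }s'\neq s .
$$
This is \cite[Theorem 4.3]{FHS}, whose proof is local in $t$ and uses no boundary
condition.
\end{enumerate}

\begin{theorem}\label{main}
Let $\ul L$ be any cyclic generalized Lagrangian correspondence, with any widths, and let
$\ul H\in\cH_\reg(\ul L)$. There is a comeagre set $\cJ_\reg(\ul L;\ul H)\subset\cJ_t$ such
that $\dbar_{\ul J}$ is transverse to the zero section for all
$\ul J\in\cJ_\reg(\ul L;\ul H)$ and all $\ul x^\pm\in\cI(\ul L,\ul H)$. In particular, for
every $k\in\Z$ the parametrized trajectories of index $k$ form a smooth manifold of
dimension $k$.
\end{theorem}

\begin{proof}
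Nondegenerate generators are isolated, so there are at most countably many, and we may fix
$\ul x^\pm$. The tangent space of $\cJ_t$ at $\ul J$ consists of the tuples $\ul Y$ of
$t$-dependent symmetric endomorphisms $Y_j$ of $TM_j$ that anticommute with $J_j$. The map
$\ul Y\mapsto(J_j\exp Y_j)_j$ identifies this separable Fr\'echet space with $\cJ_t$. With
this identification the sections $\dbar_{\ul J}$ form a smooth family. At a zero
$(\ul J,\ul u)$, its derivative in a tangent direction $\ul Y$ is
$(Y_jJ_j\partial_su_j)_j$.

Let $\ul\eta\in\cE_{\ul u}^*$ annihilate $\im D_{\ul u}$ and all these derivatives. By (F1)
and Lemma~\ref{sard}, it suffices to prove that $\ul\eta=0$.

\medskip\noindent
{\bf Step 1:} {\it If $u_j$ is nonconstant, then $\eta_j=0$.}

\smallskip
Otherwise $\eta_j(s_0,t_0)\neq0$ at some point $(s_0,t_0)$ as in (F4). By linear algebra
\cite[Lemma 3.2.2]{MS} there is a $Y_j$ with
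$\langle\eta_j,Y_jJ_j\partial_su_j\rangle>0$ at $(s_0,t_0)$. Multiply $Y_j$ by a cutoff
function supported near $(t_0,u_j(s_0,t_0))$. The map $(s,t)\mapsto(t,u_j(s,t))$ extends
continuously to $[-\infty,\infty]\times[0,\delta_j]$ and takes this value only at
$(s_0,t_0)$. So for a sufficiently small support, the function
$\langle\eta_j,Y_jJ_j\partial_su_j\rangle$ is nonnegative and has positive integral. This
contradicts the choice of $\ul\eta$.

\medskip
By Step 1, each $\eta_j$ is either zero or a section along $u_j=x_j^+$. So we may regard
$\ul\eta$ as an element of $\cE_{\ul x^+}^*$, and it solves the formal adjoint equation of
the constant trajectory $\ul x^+$ on every strip.

\medskip\noindent
{\bf Step 2:} {\it The tuple $\ul\eta$ satisfies the seam conditions \eqref{seam} of the
constant trajectory $\ul x^+$.}

\smallskip
Let $z_j^+\in L_{j(j+1)}$ be the seam points of $\ul x^+$. If $u_j$ and $u_{j+1}$ are both
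constant, then $z_j(s)=z_j^+$ and the condition is unchanged. If both are nonconstant, then
$\eta_j$ and $\eta_{j+1}$ vanish and the condition is trivial.

Suppose that $u_j$ is nonconstant and $u_{j+1}$ is constant, and let
$\pi:L_{j(j+1)}\to M_{j+1}$ be the projection. Since $L_{j(j+1)}$ is Lagrangian,
\begin{equation}\label{dual}
(0,v)\in T_zL_{j(j+1)}\quad\Longleftrightarrow\quad
\omega_{j+1}\bigl(v,\im d\pi(z)\bigr)=0 .
\end{equation}
By Step 1 and \eqref{seam}, this holds for $v=\eta_{j+1}(s,0)$ and $z=z_j(s)$. Now
$\pi(z_j(s))=x_{j+1}^+(0)=\pi(z_j^+)$, and $z_j^+$ is typical. Hence
$\im d\pi(z_j^+)\subset\im d\pi(z_j(s))$, and \eqref{dual} holds for the same $v$ and
$z=z_j^+$, as required. If $u_j$ is constant and $u_{j+1}$ is not, use the projection to
$M_j$ instead.

\medskip
By (F3), $\ul\eta$ now annihilates $\im D_{\ul x^+}$. By (F2), $\ul\eta=0$.
\end{proof}

\begin{remark}
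By \eqref{dual}, a correspondence is quasisplit in the sense of \cite{WW} exactly when all
of its points are typical. If all factors of $\ul L$ are quasisplit, then $\cH_\reg(\ul L)$
consists of all Hamiltonians with nondegenerate generators. For closed $M_j$ this set is
dense and open.
\end{remark}

\section{Failure of openness}\label{sharp}

This section is not used above. It shows that ``comeagre'' in Theorem~\ref{H generic}
cannot be improved to ``dense open'' by any choice of Hamiltonians for which
Theorem~\ref{main} holds. Openness is claimed in \cite[Theorem 2.9(b)]{WW}. The condition
imposed there is transversality on a noncompact set, denoted $\{dG_n\neq0\}$, and such a
condition need not be stable.

\begin{theorem}\label{example}
There are a cyclic generalized Lagrangian correspondence between closed symplectic
manifolds and a neighbourhood $\cU$ of $0\in\cH_t$ with the following properties. All
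$\ul H\in\cU$ have nondegenerate generators. For a dense set of $\ul H\in\cU$, there is a
nonempty open set of $\ul J\in\cJ_t$ each of which admits a trajectory $\ul u$ with
$D_{\ul u}$ not onto.
\end{theorem}

We begin with a linear model for the constant strip. Write maps
$\R\times[0,1]\to\C^2$ as $\xi=q+iy$. Let $S(s)$ be a smooth path of real symmetric
$2\times2$ matrices that decays, with its derivatives, as $|s|\to\infty$. Define
\begin{gather*}
\cD_S:W^{1,2}(\R\times[0,1],\C^2)\to
L^2(\R\times[0,1],\C^2)\oplus H^{1/2}(\R,\R^2)\oplus H^{1/2}(\R,\R^2),\\
\cD_S\xi=\bigl(\partial_s\xi+i\partial_t\xi,\ (y-Sq)|_{t=0},\ q|_{t=1}\bigr).
\end{gather*}
This operator is Fredholm and depends continuously on $S$ in the $\cC^1$-norm. It has index
zero, since $\cD_0$ is invertible. It is onto if and only if the Cauchy--Riemann operator
with the corresponding homogeneous boundary conditions is onto. This property is
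independent of the Sobolev exponent.

\begin{lemma}\label{model}
There is a smooth family $S(s,\tau)$ of symmetric matrices, compactly supported in
$\R\times(-2,2)$, with the following property. Every continuous path of operators that is
uniformly close to $(\cD_{S(\cdot,\tau)})_{\tau\in[-1,1]}$ contains an operator that is not
onto.
\end{lemma}

\begin{proof}
Put $w=e^{\pi(s+it)/2}$ and
$$
\xi^0=q^0+iy^0=\frac{w}{(w+i)^3}\,(w,i).
$$
This map is holomorphic and nowhere zero, and $|\xi^0|$ is comparable to $e^{-\pi|s|/2}$.
On $t=1$ we have $q^0=0$. On $t=0$ we have $w>0$ and, up to a common positive factor,
$$
q^0=(w^4-3w^2,\ 3w^2-1),\qquad y^0=(w-3w^3,\ w^3-3w).
$$
So $q^0\neq0$ there, and $|y^0|/|q^0|\to0$ as $w\to0$ or $\infty$. The symmetric matrix
$$
S^0=\frac{y^0(q^0)^T+q^0(y^0)^T}{|q^0|^2}-\frac{\langle q^0,y^0\rangle\,q^0(q^0)^T}{|q^0|^4}
$$
is rational in $w$, decays exponentially in $s$, and satisfies $S^0q^0=y^0$. Hence
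$\xi^0\in\ker\cD_{S^0}$.

We claim that $\xi^0$ spans the kernel. Let $\xi\in\ker\cD_{S^0}$. The holomorphic function
$h=\det(\xi^0,\xi)$ tends to zero at both ends. It is real on $t=1$. On $t=0$ it lies in
$\det(1+iS^0)\R=e^{i\theta}\R$, where $\theta=\on{tr}\arctan S^0$ decays exponentially.
Choose a bounded holomorphic function $g$ whose imaginary part is $\theta$ on $t=0$ and $0$
on $t=1$. Then $e^{-g}h$ is real on the boundary and decays, so $h=0$ by the maximum
principle. Thus $\xi=f\xi^0$, where $f$ is holomorphic, real on the boundary, and
$O(e^{\pi|s|/2})$. By reflection, $f$ is a Laurent series in $e^{\pi(s+it)}$. The growth
bound then forces it to be a real constant, which proves the claim.

The image of $\cD_{S^0}$ is therefore a closed hyperplane. The first and third components of
$\cD_{S^0}$ agree with those of $\cD_0$, so together they are onto. Hence some compactly
supported smooth $\zeta$ satisfies $(0,\zeta,0)\notin\im\cD_{S^0}$. Since $q^0\neq0$ on
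$t=0$, we can write $\zeta=S^1q^0$ with $S^1$ symmetric, smooth and compactly supported.

Near $\cD_{S^0}$ the noninvertible operators form a smooth hypersurface. Its tangent space
consists of the operators that map $\xi^0$ into $\im\cD_{S^0}$. So the path
$\cD_{S^0+\tau S^1}$ crosses it transversally at $\tau=0$. After scaling $S^1$ down, the
path for $\tau\in[-1,1]$ stays in a ball that is separated by the hypersurface, and its
endpoints lie on opposite sides. The same holds for all nearby paths, which therefore meet
the hypersurface. In particular we may cut off $S^0+\tau S^1$ for large $|s|$ and outside
$\tau\in[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
We place rescaled copies of this model over a dense set of points.

\medskip\noindent
{\bf Step 1:} {\it Construction of the correspondence.}

\smallskip
Take $r=2$ and all widths equal to $1$. Let $M_0$ be a point and let
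$M_1=M_2=T^2\times T^2$, where $T^2=\R^2/\Z^2$. Use coordinates $(a,b)$ on $M_1$ and $(q,y)$
on $M_2$, with the standard symplectic forms. Put
$$
L_{01}=\{b_i=\tfrac14\sin2\pi a_i,\ i=1,2\},\qquad
L_{12}=\{(a,-\partial_aF,q,\partial_qF)\},\qquad
L_{23}=\{q=0\},
$$
for a function $F(a,q)$ to be chosen. Let $N=\{b=0\}\subset M_1$.

In a $2$-torus, the curves $b=\frac14\sin2\pi a$ and $b=0$ bound an embedded bigon over
$0\le a\le\frac12$. The Riemann mapping theorem parametrizes it by a holomorphic strip $v$
with $v(\cdot,1)$ on $b=0$. This strip is regular by automatic transversality in surfaces
\cite[Chapter 12]{DRS}. So $v_\tau(s,t)=(v(s,t),v(s+\tau,t))$ is a family of regular strips
in $M_1$ with boundary on $L_{01}$ and $N$. The map $e(s,\tau)=v_\tau(s,1)$ is a
diffeomorphism from $\R^2$ onto the open square $Q=(0,\frac12)^2\subset N$, which is
disjoint from $L_{01}$.

Let $S$ be given by Lemma~\ref{model}, with support in $(-c,c)\times(-2,2)$. For $k\ge1$ let
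$\ell_k$ be an affine bijection from $[-2,2]$ onto $I_k=[4^{-k},2\cdot4^{-k}]$, and put
$R_k=e([-c,c]\times I_k)$. Define $S_k$ on $N$ by $S_k(e(s,\ell_k(\tau)))=S(s,\tau)$ on
$R_k$, and by zero elsewhere. Choose a dense sequence $q_k\in T^2$ and a cutoff function
$\chi$ of small support that equals $1$ near $0$. Set
$$
F(a,q)=\sum_k\tfrac12\,\eps_k\,\chi(q-q_k)\,\bigl\langle S_k(a)(q-q_k),\,q-q_k\bigr\rangle .
$$
Here $\eps_k>0$ tends to zero so fast that $F$ is smooth and $\cC^2$-small. The generators
are nondegenerate for $F=0$ and $\ul H=0$. So they remain nondegenerate for our $F$ and all
$\ul H$ in a small neighbourhood $\cU$ of $0$.

Over the open set $U_k=N\setminus\overline{\bigcup_{l\neq k}R_l}$, only the $k$-th term of
$F$ is present. So for $a\in U_k$,
\begin{equation}\label{split}
(a,0,q_k,0)\in L_{12},\qquad
T_{(a,0,q_k,0)}L_{12}=T_aN\times\{y=\eps_kS_k(a)q\}.
\end{equation}

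\medskip\noindent
{\bf Step 2:} {\it Choice of $\ul H$ and $J_1$.}

\smallskip
Let $\ul H\in\cU$. Transforming by the flows replaces $\ul H$ by $0$ and replaces
$L_{01},L_{23}$ by nearby Lagrangians $L_{01}',L_{23}'$. It acts on $\cJ_t$ by a
homeomorphism and preserves regularity. The Lagrangian $L_{23}'$ meets $\{y=0\}$
transversally in one point, where its tangent space is $\{q=By\}$ with $|B|\le1$. After an
arbitrarily small change of $H_2$, this point is $(q_k,0)$ with $k$ as large as we wish.

If $\cU$ is small, then the strips $v_\tau$ for $\tau\in[-1,2]$ persist as a smooth family of
regular strips with boundary on $L_{01}'$ and $N$. Their boundary values $e'(s,\tau)\in N$
are close to $e$, uniformly on $\R\times[-1,2]$ and in $\cC^1$ on compact sets. So there is
a diffeomorphism $\psi$ of $N$, $\cC^1$-close to the identity and supported in a fixed
compact subset of $Q$, with $\psi\circ e'=e$ on $[-c-1,c+1]\times[0,1]$. By cutting off the
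Hamiltonian of the cotangent lift of an isotopy, extend $\psi$ to a symplectomorphism of
$M_1$ that fixes $L_{01}'$.

Push forward the complex structure and the strips by $\psi$. This gives a compatible $J_1$
and regular $J_1$-holomorphic strips $v'_\tau$, $\tau\in[0,1]$, with boundary on $L_{01}'$
and $N$. For $|s|\le c+1$ we have $v'_\tau(s,1)=e(s,\tau)$. For $|s|\ge c+1$ the points
$v'_\tau(s,1)$ stay a positive distance from $e([-c,c]\times[0,1])$. Hence for
$\tau\in[-1,1]$ the paths $v'_{\ell_k(\tau)}(\cdot,1)$ lie in a compact subset of $U_k$, and
\begin{equation}\label{path}
S_k\bigl(v'_{\ell_k(\tau)}(s,1)\bigr)=S(s,\tau)\qquad\text{for all }s\in\R.
\end{equation}

\medskip\noindent
{\bf Step 3:} {\it An open set of irregular almost complex structures.}

\smallskip
Let $u_1$ be a holomorphic strip in $M_1$ with boundary on $L_{01}'$ and in a compact subset
of $U_k$. By \eqref{split}, $u_1$ and the constant strip $u_2\equiv(q_k,0)$ form a quilted
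trajectory for every $J_2$, and the linearization there is a direct sum. In the symplectic
coordinates $(\tilde q,\tilde y)=(\eps_k^{1/2}q,\,\eps_k^{-1/2}y)$, the second summand is
$\partial_s+J_2(t,u_2)\partial_t$ with boundary conditions
$$
\tilde y=S_k(u_1(s,1))\,\tilde q\quad\text{on }t=0,\qquad\qquad
\tilde q=\eps_kB\tilde y\quad\text{on }t=1 .
$$
Let $J_2$ be the translation invariant structure that is standard in these coordinates, and
take $u_1=v'_{\ell_k(\tau)}$. By \eqref{path}, the resulting operators differ from
$\cD_{S(\cdot,\tau)}$ by $O(\eps_k)$. So for large $k$ they are as close as
Lemma~\ref{model} requires.

Fix such a $k$ in Step 2. For all $\ul J'$ sufficiently close to $(J_1,J_2)$, the compact
family of regular strips $v'_{\ell_k(\tau)}$ persists, with boundary in a compact subset of
$U_k$. The second summands still form a continuous path close to $\cD_{S(\cdot,\tau)}$. By
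Lemma~\ref{model}, one of them is not onto.
\end{proof}

\end{document}
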